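# Ultraviolet Finiteness and Effective Field Theories for Kaluza-Klein Modes: All Loop Orders and Arbitrary Flat Orbifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

Bauman and Dienes showed how to obtain finite, regulator-independent corrections and Wilsonian effective field theories for Kaluza-Klein modes at one loop, with one extra dimension compactified on a circle. In this paper, we establish such results to all orders in perturbation theory, on every compact flat orbifold of any dimension, and for arbitrary polynomial interactions among bulk fields. Our method splits the Wilsonian flow into one equation for each fixed locus and one for a non-local remainder. We prove that the counterterms on each locus are local and coincide with those of the corresponding infinite cone, that the remainder needs no counterterm, and that all smooth cutoffs give the same limit. Bulk interactions can produce an $l$-loop divergence only on the common fixed set of at most $l$ group elements, and this bound is attained for every $l$. Finally, we show that Ward identities hold on the orbifold whenever they hold in flat space and on its cones.

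## 1 Introduction

An extra spacetime dimension would reveal itself through a tower of Kaluza-Klein (KK) states, and its geometry would have to be inferred from their masses and couplings. These quantities receive radiative corrections. Since higher-dimensional theories are generally non-renormalizable, it is essential to know which corrections are calculable consequences of the geometry and which merely redefine unknown parameters. It is equally important to be able to collect the answer in an effective field theory (EFT) with finitely many KK states.

Bauman and Dienes addressed these questions using regulators adapted to the higher-dimensional symmetries [1]. In Ref. [2], they expressed differences between excited-mode and zero-mode parameters in a finite, regulator-independent form, and derived Wilsonian EFTs from them. Applications followed in Ref. [3]. Their analysis is confined to one loop on a circle. They left open the extensions to higher loops, to more dimensions, and to the orbifolds needed for chiral theories.

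Parts of this problem are understood. At one loop, orbifolds produce divergences on their fixed loci [4, 5]. These can be separated from finite winding contributions [5, 6], even for general toroidal orbifolds [7]. Some two-loop calculations also exist [8]. To all orders, Kopper, Müller and Reisz proved that four-dimensional $\phi^4$ theory with one periodic direction needs only its uncompactified counterterms [9], and Costello constructed EFTs with arbitrary local interactions on smooth manifolds [10]. Renormalization near a boundary goes back to Symanzik and to work on surface critical phenomena [11]. Proofs have been given by Albert for a class of manifolds with boundary [12], and by Borji and Kopper for $\phi^4$ theory on a half-space [13].

These all-order results cover smooth spaces and, in effect, isolated reflections. A general orbifold also has conical singularities of many dimensions, which intersect one another. Beyond one loop, subdivergences on different loci then overlap within a single diagram. We know of no all-order treatment of this situation.

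In this paper, we shall go beyond these results in three directions.

- First, we shall prove finiteness and regulator independence to all orders on every compact flat orbifold, with local counterterms which do not depend on its size.
- Second, we shall derive a sharp lower bound on the loop order at which a locus can require counterterms. On $T^6/(\mathbb Z_2\times\mathbb Z_2)$, for example, we shall compute a two-loop logarithmic divergence at points which carry no counterterms of their own at one loop.
- Third, we shall construct the corresponding EFTs, and reduce their Ward identities to those of flat space and of infinite cones.

The key observation is that closing a loop through a group element confines a divergence to the fixed set of that element. Every step of the Wilsonian flow therefore acts on the location of a divergence by *intersection*. When the intersection is empty, no divergence remains.

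Our tool is Polchinski's equation [14], with the inductive method of Keller, Kopper and Salmhofer [15]. Attaching winding numbers to multi-loop diagrams goes back at least to Lüscher [16], and two-term splittings of the flow appear in Refs. [9, 13]. What is new is the splitting over all intersections of fixed sets, together with estimates which close on this system.

Our analysis has several restrictions. It is perturbative and Euclidean. All propagating fields live in the bulk, although their interactions may be localized. Finally, our cutoffs are smooth. We shall see that a hard cutoff can fail for the general interactions allowed here.

The general argument occupies Sect. 2, and Sect. 3 applies it to two examples. In Sect. 4 we derive the EFTs and discuss gauge invariance. We conclude in Sect. 5.

## 2 Ultraviolet Finiteness to All Orders

Our goal in this section is to construct a local bare action for which every vertex of the Wilsonian action has a regulator-independent limit. The precise conclusions are collected at the end of Sect. 2.4.

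### 2.1 Geometry, fields, and regulators

We work on $X=\mathbb R^4\times\mathbb R^\delta$, with $D=4+\delta$. Let $\Gamma$ be any discrete group of isometries of $\mathbb R^\delta$ with compact quotient. By Bieberbach's theorem, its translations form a lattice of finite index.

We write $X^\gamma$ for the fixed set of $\gamma\in\Gamma$, and call any non-empty intersection of such sets a *locus*. The bulk $X$ is itself a locus. The elements fixing every point of a locus $F$ form a finite group $G_F$, and we call $X/G_F$ the *cone* of $F$. Only finitely many elements have a fixed point in a given bounded set, so there are finitely many loci up to lattice translations.

We take finitely many bosonic or fermionic multiplets $\phi_A$, of dimensions $[A]$, obeying $\phi(\gamma x)=U(\gamma)\phi(x)$. Here $U$ is a unitary representation on each multiplet, and may include Wilson lines or Scherk-Schwarz twists. We assume that the uncompactified propagator is $\Gamma$-invariant and satisfies

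$$
|\partial^\beta C_{AB}(p)|\le c_\beta\,|p|^{[A]+[B]-D-|\beta|}\qquad(p\neq0),\tag{2.1}
$$

with $[A]+[B]$ an integer whenever $C_{AB}\ne0$. This covers massive or massless scalars and fermions, as well as gauge fields and ghosts in covariant gauges. We suppress indices and fermionic signs, which do not affect the estimates.

The interactions are specified by finitely many couplings $g_i$. Each multiplies a $\Gamma$-invariant polynomial of definite dimension in the fields and their derivatives, integrated over a locus and its images. Renormalizability is not assumed.

An *order* will mean a choice of powers $k_i$ of the couplings (not all zero), a number of loops $l$, and the species of $N\geq1$ external legs, for which a connected diagram exists. For each order we define

$$
s=-\sum_i k_i[g_i]-\sum_{\rm legs}[A],\qquad \omega_F=s+\dim F .\tag{2.2}
$$

For an elementary vertex on $F$, $\omega_F$ is its number of derivatives. Joining two legs by a propagator adds $[A]+[B]$ to the total value of $s$, so $s$ is always an integer.

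We choose units in which the renormalization scale is 1, and let $1\le\mu\le\Lambda$ with $\Lambda\ge2$. The Wilsonian scale $\mu$ is defined by a fixed smooth radial function $K$, equal to 1 for $|p|\le\frac12$ and to 0 for $|p|\ge1$. The ultraviolet regulator is any smooth, even, compactly supported function $K_0$ which equals 1 near the origin and is invariant under the linear parts of $\Gamma$. The modes between the two scales have propagator

$$
C_{\mu\Lambda}(p)=C(p)\Big[K_0(p/\Lambda)-K(p/\mu)-\vartheta(\mu/\Lambda)\,(K_0-K)(p/\mu)\Big].\tag{2.3}
$$

Here $\vartheta$ is smooth, vanishes on $[0,\frac12]$, and has $\vartheta(1)=1$. Its only purpose is to ensure that $C_{\Lambda\Lambda}=0$.

The derivative $\dot C\equiv\mu\partial_\mu C_{\mu\Lambda}$ is supported in a fixed shell in $p/\mu$. Fourier transformation and Eq. (2.1) therefore give, for all $\alpha$ and $j$,

$$
|\partial^\alpha\dot C_{AB}(x)|\le c\,\mu^{[A]+[B]+|\alpha|}\,(1+\mu|x|)^{-j}.\tag{2.4}
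$$

Constants denoted $c$ never depend on $\mu$ or $\Lambda$. Note that for $\mu\le\Lambda/2$, $\dot C$ is independent of both $\Lambda$ and $K_0$.

### 2.2 Sorting the flow by fixed loci

Starting from a bare interaction $V_\Lambda$, we integrate out the modes in Eq. (2.3) and discard field-independent terms. The result $V_\mu$ is the unique perturbative solution, with this initial value, of Polchinski's equation [14]

$$
\mu\partial_\mu V=\frac\hbar2\,\frac{\delta}{\delta\phi}\,\dot C_\Gamma\,\frac{\delta V}{\delta\phi}-\frac12\,\frac{\delta V}{\delta\phi}\,\dot C_\Gamma\,\frac{\delta V}{\delta\phi}.\tag{2.5}
$$

The orbifold propagator is the image sum $\dot C_\Gamma=\sum_\gamma\dot C_\gamma$, where $\dot C_\gamma(x,x')=U(\gamma)\dot C(\gamma^{-1}x-x')$.

We first lift this equation to $X$. Choose a smooth, compactly supported function $\psi$ of the extra coordinates with $\sum_\gamma\psi(\gamma x)=1$, and write

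$$
V[\phi]=\sum_N\frac1{N!}\int_{X^N}\psi(x_1)\,v(x_1,\dots,x_N)\,\phi(x_1)\cdots\phi(x_N).\tag{2.6}
$$

The kernels $v$ will be symmetric distributions which decay away from the diagonal and are invariant when $\Gamma$ acts on all arguments together. The factor $\psi$ can then be moved to any other argument: one inserts $1=\sum_\gamma\psi(\gamma x_2)$ and changes variables.

In the first term of Eq. (2.5), we place $\psi$ on an uncontracted leg. In the second, we place the two factors of $\psi$ on the contracted legs. The image sum removes one of them, and the other can be moved to an external leg. Thus Eq. (2.5) holds provided that

$$
\mu\partial_\mu v=\sum_\gamma\mathcal A_\gamma v+\mathcal B(v,v),\tag{2.7}
$$

where

$$
\begin{aligned}
\mathcal A_\gamma v&=\frac\hbar2\int dx\,dx'\;\dot C_\gamma(x,x')\,v(x,x',\dots),\\
\mathcal B(v,v')&=-\frac12\sum\int dx\,dx'\;v(\dots,x)\,\dot C(x-x')\,v'(x',\dots).
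\end{aligned}
$$

The last sum distributes the external legs between the two kernels. Group elements now appear only when a loop is closed.

We next write $v=\sum_Fv_F$, where $F$ runs over all loci *and the empty set*. We require

$$
\mu\partial_\mu v_F=h_F\equiv\sum_{F'\cap X^\gamma=F}\mathcal A_\gamma v_{F'}+\sum_{F_1\cap F_2=F}\mathcal B(v_{F_1},v_{F_2}).\tag{2.8}
$$

Summing over $F$ returns Eq. (2.7). The absolute convergence of all these sums will be shown in Sect. 2.3.

At a given order, $h_F$ involves only kernels with fewer powers of the couplings, or with the same powers and fewer loops. There are finitely many such *preceding* orders. We can therefore solve Eq. (2.8) recursively, starting from the elementary vertices, for which $h_F=0$.

For $F\ne\emptyset$, we take $v_F$ to be invariant under translations along $F$. This is consistent, because every ingredient of $h_F$ has that invariance. The kernel then depends only on the orthogonal displacement $u\in\mathbb R^M$ of $(x_1,\dots,x_N)$ from the set $\{(x,\dots,x):x\in F\}$, where $M=ND-\dim F$. Let $\hat v_F(p)$ be its Fourier transform in $u$. Let $T$ denote Taylor expansion about $p=0$ through degree $\omega_F$, with $T=0$ if $\omega_F<0$. We choose the solution

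$$
\hat v_F(\mu)=P_F+\int_1^\mu\frac{d\nu}{\nu}\,T\hat h_F(\nu)-\int_\mu^\Lambda\frac{d\nu}\nu\,(1-T)\hat h_F(\nu),\tag{2.9}
$$

$$
v_\emptyset(\mu)=-\int_\mu^\Lambda\frac{d\nu}\nu\,h_\emptyset(\nu).\tag{2.10}
$$

The $P_F$ are the renormalized parameters. They are arbitrary regulator-independent polynomials of degree at most $\omega_F$, symmetric in the legs and covariant under $\Gamma$. The *minimal* choice consists of the elementary vertices, with $P_F=0$ otherwise.

Permutations and elements of $\Gamma$ act orthogonally on $u$, and so commute with $T$. By induction, $\gamma$ maps $v_F$ to $v_{\gamma F}$, and $v$ has the symmetries required in Eq. (2.6).

At $\mu=\Lambda$, each $\hat v_F$ is a polynomial and $v_\emptyset$ vanishes. Our bare action is therefore a sum of local operators on the loci. It remains to show that this action removes all divergences.

### 2.3 Bounds on the kernels

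We measure kernels by pairing them with rescaled test functions, as is done, for example, in Ref. [17]. A *probe* of scale $\mu$ and smoothness $r$ at $z=(z_1,\dots,z_N)$ is a smooth function $\varphi$ supported where all $|x_i-z_i|\le1/\mu$, with $|\nabla^m\varphi|\le\mu^m$ for $m\le r$. We write $\operatorname{diam}z=\max|z_i-z_{i'}|$, and let $d_F(x)$ be the distance from $x$ to $F$, with the convention $d_\emptyset\equiv1$.

We shall prove that for each order there exist $r$ and $q$ such that, for every $j$ and every such probe,

$$
|\langle v_F(\mu),\varphi\rangle|\le c_j\,\mu^s\log^q(2\mu)\,\big[1+\mu\operatorname{diam}z+\mu\,d_F(z_1)\big]^{-j},\tag{2.11}
$$

uniformly in $F$ and $z$. Assume that this holds at all preceding orders. We first show that $h_F$ obeys the same bound, and then integrate. The values of $r$ and $q$ may increase at each step, but will never depend on $j$.

**Individual terms.** In $\langle\mathcal A_\gamma v_{F'},\varphi\rangle$, insert smooth partitions of unity in $x$ and $x'$, centered on points $\xi,\xi'$ of a lattice with spacing proportional to $1/\mu$. By Eq. (2.4) and the unitarity of $U$, each piece of $\dot C_\gamma\varphi$ is a probe at $(\xi,\xi',z)$ multiplied by at most $c\mu^{[A]+[B]}(1+\mu|\xi-\gamma\xi'|)^{-j'}$, for any $j'$. The kernel being contracted has exponent $s-[A]-[B]$. The term is thus bounded by

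$$
c\,\mu^s\log^q(2\mu)\sum_{\xi,\xi'}\Big[1+\mu|\xi-\gamma\xi'|+\mu\operatorname{diam}(\xi,\xi',z)+\mu\,d_{F'}(\xi)\Big]^{-j'}.
$$

The triangle inequality gives

$$
|z_1-\gamma z_1|\le|\xi-\gamma\xi'|+2\operatorname{diam}(\xi,\xi',z),\qquad d_{F'}(z_1)\le d_{F'}(\xi)+\operatorname{diam}(\xi,\xi',z).
$$

We take $j'=j+2D+2$ and use the additional powers to perform the lattice sums. This leaves

$$
c\,\mu^s\log^q(2\mu)\,\big[1+\mu\operatorname{diam}z+\mu\,e(z_1)\big]^{-j},\tag{2.12}
$$

where $e(x)=d_{F'}(x)+|x-\gamma x|$.

For $\mathcal B(v_{F_1},v_{F_2})$ we use the same partitions, with probes of smoothness $r_1+r_2$. Pairing such a probe with the second kernel leaves a probe of smoothness $r_1$ for the first, multiplied by the bound on the second. The two bounds therefore multiply. Each external point is tied to $\xi$ or $\xi'$ by the decay of its kernel, and $\xi$ is tied to $\xi'$ by Eq. (2.4). The triangle inequality again gives Eq. (2.12), now with $e(x)=d_{F_1}(x)+d_{F_2}(x)$.

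**The sum over terms.** The geometry enters through two facts.

- There is a single $c>0$ such that $e(x)\ge c\,d_F(x)$ for every term in every $h_F$.
- At any $x$, at most $c'(1+t)^{2\delta}$ terms have $e(x)\le t$.

To prove the first for $F\neq\emptyset$, put the origin on $F$. Then $e$ and $d_F$ are seminorms with the same null space $F$, so they are equivalent. Up to the action of $\Gamma$, there are only finitely many cases.

For $F=\emptyset$, any term containing $v_\emptyset$ has $e\ge1$. For the others, use $\Gamma$ and four-dimensional translations to bring $x$ into a fixed compact set. Only finitely many terms have $e\le1$ anywhere on this set. For each of them $e$ is continuous and nowhere zero, since the intersection is empty. It therefore has a positive minimum.

The second fact follows by counting lattice points. Group elements and loci both fall into finitely many classes under lattice translations. Hence $O((1+t)^\delta)$ elements move $x$ by at most $t$, and $O((1+t)^\delta)$ loci lie within distance $t$ of it.

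We now use Eq. (2.12) with $j+2\delta+1$ in place of $j$. Since $\mu\ge1$, the extra powers are bounded by $(1+e)^{-2\delta-1}$, which is uniformly summable by the second fact. The first fact replaces $e$ by $d_F$ in the remaining powers. Thus $h_F$ satisfies Eq. (2.11).

**Integration for $F\neq\emptyset$.** The quantity $\operatorname{diam}z+d_F(z_1)$ is comparable to $|u|$, and integrating a probe along $F$ supplies a factor $\mu^{-\dim F}$. Thus Eq. (2.11) says that the kernel, paired with a probe at $u\in\mathbb R^M$, is bounded by $c_j\mu^{\omega}\log^q(2\mu)(1+\mu|u|)^{-j}$, where $\omega\equiv\omega_F$. Up to a change in $r$, this is equivalent to

$$
|\partial^\beta\hat v_F(p;\mu)|\le c_\beta\,\mu^{\omega-|\beta|}\log^q(2\mu)\,(1+|p|/\mu)^r\qquad\text{for all }\beta.\tag{2.13}
$$

In one direction, we cut $u^\beta e^{-ip\cdot u}$ into probes. Their coefficients are at most $c\mu^{-|\beta|}(1+\mu|u|)^{|\beta|}(1+|p|/\mu)^r$, and summing gives Eq. (2.13). Conversely, a probe at the origin with smoothness $r+M+1$ satisfies

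$$
|\partial^\beta\hat\varphi(p)|\le c_\beta\,\mu^{-M-|\beta|}(1+|p|/\mu)^{-r-M-1}.
$$

Translating it to $u$ inserts a phase $e^{ip\cdot u}$ in Parseval's formula, and each integration by parts gains a factor $1/(\mu|u|)$.

We may therefore use Eq. (2.13) for $\hat h_F$. For $\nu\le\mu$, its Taylor coefficients of degree $m\le\omega$ contain the power $\nu^{\omega-m}\le\mu^{\omega-m}$. Hence

$$
|\partial^\beta T\hat h_F(p;\nu)|\le c\,\log^q(2\nu)\,\mu^{\omega-|\beta|}(1+|p|/\mu)^{r'},\tag{2.14}
$$

where $r'=r+|\omega|+1$. For $\nu\ge\mu$, we have instead

$$
|\partial^\beta(1-T)\hat h_F(p;\nu)|\le c\,\frac\mu\nu\,\log^q(2\nu)\,\mu^{\omega-|\beta|}(1+|p|/\mu)^{r'}.\tag{2.15}
$$

If $|\beta|>\omega$, this follows from $\partial^\beta T=0$ and $\nu^{\omega-|\beta|}\le(\mu/\nu)\mu^{\omega-|\beta|}$. If $|\beta|\le\omega$, it follows from Taylor's theorem, which bounds the left side by $c\,|p|^{\omega+1-|\beta|}\nu^{-1}\log^q(2\nu)(1+|p|/\nu)^r$.

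The polynomial $P_F$ satisfies Eq. (2.13) by itself, and

$$
\int_1^\mu\frac{d\nu}\nu\log^q(2\nu)+\int_\mu^\infty\frac{d\nu}\nu\,\frac\mu\nu\,\log^q(2\nu)\le c\log^{q+1}(2\mu).\tag{2.16}
$$

Thus Eq. (2.9) satisfies Eq. (2.13), and hence Eq. (2.11).

**Integration for $F=\emptyset$.** For $\nu\ge\mu$, a probe of scale $\mu$ at $z$ is a sum of $O((\nu/\mu)^{ND})$ probes of scale $\nu$. Their centers $z'$ obey $|z_i'-z_i|\le2$, so that $1+\operatorname{diam}z\le5(1+\operatorname{diam}z')$. Therefore

$$
|\langle h_\emptyset(\nu),\varphi\rangle|\le c\,(\mu/\nu)^{\,j-s-ND}\log^q(2\nu)\;\mu^s\,\big[\mu(1+\operatorname{diam}z)\big]^{-j}.\tag{2.17}
$$

It suffices to consider $j\ge s+ND+1$. We then gain the same factor $\mu/\nu$ as in Eq. (2.15), with no subtraction, and Eq. (2.16) applies again. This completes the proof of Eq. (2.11).

### 2.4 Removing the regulator

Consider two regulators $(K_0,\Lambda)$ and $(K_0',\Lambda')$ with $\Lambda'\ge\Lambda$ and the same $P_F$. We claim that for $\mu\le\Lambda/2$, the difference $v_F-v_F'$ satisfies Eq. (2.11) with the replacement

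$$
\log^q(2\mu)\;\longrightarrow\;\frac\mu\Lambda\,\log^q(2\Lambda).\tag{2.18}
$$

We use the same induction. For $\nu\le\Lambda/2$ the two flows have the same $\dot C$, and

$$
\mathcal B(v,v)-\mathcal B(v',v')=\mathcal B(v-v',v)+\mathcal B(v',v-v').
$$

Every term of $h_F-h_F'$ thus contains one difference of preceding order, and carries a factor $\nu/\Lambda$. For $\nu>\Lambda/2$, we bound $h_F$ and $h_F'$ separately. The $P_F$ cancel, and the left side of Eq. (2.16) is replaced by

$$
\log^q(2\Lambda)\left[\int_1^\mu\frac{d\nu}\nu\,\frac\nu\Lambda+\int_\mu^{\Lambda/2}\frac{d\nu}\nu\,\frac\mu\nu\,\frac\nu\Lambda\right]+\int_{\Lambda/2}^\infty\frac{d\nu}\nu\,\frac\mu\nu\log^q(2\nu).
$$

This is at most $c(\mu/\Lambda)\log^{q+1}(2\Lambda)$, which proves the claim. Taking $K_0'=K_0$ shows that the kernels converge as $\Lambda\to\infty$. Taking $K_0'\neq K_0$ shows that the limits agree.

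The coupling $\lambda_{n_1\dots n_N}(\mu)$ among KK modes is obtained by inserting their wavefunctions into Eq. (2.6). We remove the four-momentum delta function by also inserting a smooth, compactly supported function of the four-dimensional part of $x_1$, with unit integral. The resulting test function is a lattice sum of probes with bounded coefficients, with $z_1$ confined to a bounded set. By Eq. (2.11), the sums over these probes and over $F$ converge absolutely. Our bounds therefore apply to the KK couplings, including the two-point functions.

Two further properties can be read from Eq. (2.8). First, for $F\ne\emptyset$ it involves only elements of $G_F$ and loci containing $F$. The equations for these loci are exactly those of the cone $X/G_F$.

Second, define the *rank* of $F$ as the least number of group elements whose common fixed set is $F$, so that $X$ has rank zero. The operation $\mathcal A_\gamma$ adds one loop and raises the rank by at most one. Under $\mathcal B$, loop numbers add and ranks at most add. If $P_F$ vanishes whenever $l<\operatorname{rank}F$, then by induction so does $v_F$.

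We have thus established the following, for every compact flat orbifold and at every order.

- **Locality.** The bare action consists of local operators on the loci, with at most $\omega_F$ derivatives on $F$.
- **Finiteness.** At fixed $\mu$, every KK coupling converges as $\Lambda\to\infty$, with error $O(\Lambda^{-1}\log^q\Lambda)$. The limit is independent of $K_0$.
- **Independence of the global geometry.** The counterterms on $F$ are those of the cone $X/G_F$. They do not depend on the radii or on the twists outside $G_F$. The bulk counterterms are those of the uncompactified theory.
- **Calculability of non-local effects.** The remainder $v_\emptyset$ has no counterterm and no parameter of its own. It falls faster than any power of $\mu$.
- **Loop order.** With bulk interactions and the minimal choice of $P_F$, no counterterm appears on $F$ at fewer than $\operatorname{rank}F$ loops.

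Note that $K_0$ need not respect higher-dimensional Lorentz invariance. Its artifacts are removed by the local conditions $T\hat v_F(1)=P_F$, which leave $v_\emptyset$ to be calculated. For smooth cutoffs, this resolves the difficulty of separating artifacts from compactification effects that was raised in Refs. [1, 2].

## 3 Two Explicit Examples

We now illustrate the two kinds of contribution found above. The first example concerns the non-local remainder, and the second concerns intersecting loci.

### 3.1 First example: Tori and zero-mode subtraction

Consider periodic fields on a torus, with a Lorentz-invariant uncompactified theory. The only locus is $X$, and

$$
h_\emptyset=\sum_{\gamma\neq1}\mathcal A_\gamma v_X+\sum_\gamma\mathcal A_\gamma v_\emptyset+2\mathcal B(v_X,v_\emptyset)+\mathcal B(v_\emptyset,v_\emptyset).\tag{3.1}
$$

For a circle, this is the difference equation of Ref. [9]. Its first term generates the non-zero windings of Ref. [5].

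Each coupling is a sum $\lambda^X+\lambda^\emptyset$. Here $\lambda^X$ is the uncompactified vertex, evaluated at the $D$-momenta $p_i$ of the external modes. It is Lorentz covariant, since we may compute the limit with $K_0=K$.

If $N\le5$, momentum conservation implies that the $p_i$ span at most four dimensions. A rotation $\Omega$ then takes all of them into $\mathbb R^4$, where they describe zero modes. Rotating the spin indices as well, we find that $\lambda^X$ cancels in the difference:

$$
\lambda_{n_1\dots n_N}(p;\mu)-\lambda_{0\dots0}(\Omega p;\mu)=-\int_\mu^\infty\frac{d\nu}\nu\Big[h^\emptyset_{n_1\dots n_N}(p;\nu)-h^\emptyset_{0\dots0}(\Omega p;\nu)\Big].\tag{3.2}
$$

The quantities on the right are the KK components of $h_\emptyset$, and fall faster than any power of $\nu$.

Eq. (3.2) is the all-order counterpart of the finite differences of Ref. [2], in any number of extra dimensions. Once the preceding orders are renormalized, a zero-mode vertex with at most five legs determines all of its excited partners.

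The restriction to five legs cannot be removed. In five dimensions, consider scalars with the interaction $g\chi^2\phi\det(\partial_M\partial_N\phi)$, built from a Galileon operator [18]. Closing the $\chi$ loop gives a six-$\phi$ vertex whose leading divergence is proportional to

$$
g\,\Lambda^3\,\big[\det(p_1,\dots,p_5)\big]^2.\tag{3.3}
$$

Every choice of five momenta out of six gives the same square, so there is no cancellation among permutations. This vertex vanishes identically for zero modes, but diverges for excited modes with five independent momenta. Its counterterm is included in Sect. 2, but cannot be inferred from the corresponding zero-mode vertex.

We can also see why a smooth cutoff is needed. On a circle of radius $R$, take the $\sigma$ self-energy formed from the vertices $\sigma\chi_1\chi_2$ and $\sigma\,[(m^2-\partial^2)\chi_1][(m^2-\partial^2)\chi_2]$. Both propagators cancel, leaving an integrand equal to 1. Up to couplings and an overall phase, the extended hard cutoff of Ref. [1] gives

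$$
L_n=\frac1{32\pi^2R^4}\int_0^1dx\sum_{k\in\mathbb Z}\big[(\Lambda R)^2-(k-xn)^2\big]_+^2,
$$

where $[\,\cdot\,]_+$ denotes the positive part. For $n\ne0$, the sum and integral combine into an integral over the real line, equal to $\frac{16}{15}(\Lambda R)^5$. For $n=0$ and integer $\Lambda R$, the sum is $\frac{16}{15}(\Lambda R)^5-\frac1{15}\Lambda R$. Hence

$$
L_n-L_0=\frac{\Lambda}{480\pi^2R^3}.\tag{3.4}
$$

No Lorentz-invariant counterterm can remove this divergence, since it would contribute equally to both terms at equal five-dimensional $p^2$. This diagram lies outside the examples of Ref. [2], but it shows that the hard cutoff does not extend to general derivative couplings.

### 3.2 Second example: A locus which first diverges at $L$ loops

We now show that the rank bound is attained for every $L\geq1$. Let $G=\mathbb Z_2^L$, with generators $\gamma_1,\dots,\gamma_L$. For each non-empty subset $S\subseteq\{1,\dots,L\}$, introduce a two-torus with complex coordinate $y_S$, and let $\gamma_i$ reverse $y_S$ exactly when $i\in S$. Thus $\delta=2(2^L-1)$. For $L=2$, this is the familiar orbifold $T^6/(\mathbb Z_2\times\mathbb Z_2)$.

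The locus $F_0=\{y=0\}$ has rank $L$. Indeed, fewer than $L$ elements generate a proper subgroup of $G$. This lies in the kernel of a non-trivial character, and so leaves some $y_S$ unchanged.

Take a neutral scalar $\sigma$ and $L$ multiplets $\chi_i$ of real massless scalars, each in the regular representation of $G$. We choose the bulk interaction

$$
g\,\sigma\,O_1\cdots O_L,\qquad O_i=2^{-L}\,\chi_i^TU(\gamma_i)\chi_i,\tag{3.5}
$$

with minimal $P_F$, and work to first order in $g$ with $\hbar=\mu=1$. By Sect. 2.4, we may calculate on the cone $X/G$.

Since $\operatorname{tr}[U(\gamma_i)U(\gamma)]$ vanishes unless $\gamma=\gamma_i$, closing the $i$th loop replaces $O_i$ by the scalar propagator $\tau_i(y)=C_{1\Lambda}(\gamma_iy-y)$. The $L$-loop vertex for $\sigma$ on $F_0$ therefore consists of $g\prod_i\tau_i$, diagrams containing lower counterterms, and its own counterterm. Its degree is the even integer

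$$
\omega=L(D-2)-\delta .
$$

Let $y_*$ be the coordinate reversed by every generator. We pair the vertex with the polynomial $|y_*|^\omega$. This selects a Taylor coefficient of degree $\omega$, so the total must vanish by Eq. (2.9).

The lower counterterms do not contribute to this pairing. They lie on loci where $y_*=0$, and contain at most $(L-1)(D-2)<\omega$ derivatives. The counterterm on $F_0$ must therefore cancel $g$ times

$$
I=\int d^\delta y\;|y_*|^\omega\prod_{i=1}^L\tau_i(y).\tag{3.6}
$$

To evaluate $I$, we write

$$
C_{1\Lambda}(x)=\frac{a_D}{|x|^{D-2}}\,\big[f_0(\Lambda x)-f(x)\big],\qquad a_D=\frac{(D/2-2)!}{4\pi^{D/2}} .
$$

The Fourier transform of $K/p^2$ is bounded, and that of $(1-K)/p^2$ decays rapidly at infinity. The same is true for $K_0$. Both $f$ and $f_0$ therefore obey $|f(x)|\le c\min(1,|x|)$ and $|1-f(x)|\le c/|x|$.

Set $|y_*|=t$, and $y_S=t\zeta_S$ for the other coordinates. Then $|\gamma_iy-y|=2t\rho_i$, where $\rho_i^2=1+\sum_{S\ni i}|\zeta_S|^2$. The powers of $t$ combine into $dt/t$.

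For $1/\Lambda<t<1$, each bracket $f_0-f$ equals $1+O(1/\Lambda t)+O(t\rho_i)$. It is $O(1/t)$ above this range and $O(\Lambda t\rho_i)$ below it. Moreover, $\rho_i^2\le1+|\zeta|^2\le\prod_{i'}\rho_{i'}^2$. All the errors are consequently bounded by a multiple of $\int d^{\delta-2}\zeta\,(1+|\zeta|^2)^{(3-D)/2}$, which converges. We conclude that

$$
I=b_L\log\Lambda+O(1),\qquad b_L=2\pi\left(\frac{a_D}{2^{D-2}}\right)^L\int d^{\delta-2}\zeta\,\prod_i\rho_i^{2-D}>0 .\tag{3.7}
$$

Thus $F_0$ requires a logarithmic counterterm at exactly $L$ loops, with a regulator-independent coefficient.

For $L=2$ we have $D=\omega=10$ and $a_{10}=3/(2\pi^5)$. The integral factorizes into two copies of $\int d^2\zeta\,(1+|\zeta|^2)^{-4}=\pi/3$, giving $b_2=1/(2^{17}\pi^7)$. On the covering space, the bare action therefore contains

$$
-\frac{g\log\Lambda}{2^{17}\pi^7\,(5!)^2}\int d^4x\;\big(\partial_{y_*}\partial_{\bar y_*}\big)^5\sigma\,\Big|_{y=0}.\tag{3.8}
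$$

At one loop, bulk interactions on this orbifold need counterterms only in the bulk and on the six-dimensional fixed planes. Eq. (3.8) is instead supported on a four-dimensional intersection of those planes.

## 4 Effective Field Theories for Kaluza-Klein Modes on Orbifolds

So far we have studied individual vertices. In Sect. 4.1 we assemble them into four-dimensional EFTs, and in Sect. 4.2 we turn to their gauge symmetries.

### 4.1 Wilsonian EFTs with finitely many modes

The bounds of Sect. 2 allow us to set $\Lambda=\infty$ in Eqs. (2.9) and (2.10), by dominated convergence. These equations then give every KK coupling recursively, through convergent integrals which make no reference to an ultraviolet regulator. The resulting $V_\mu$ solves Eq. (2.5) for all $\mu\ge1$.

The modes which have not been integrated out have propagator $C(p)K(p/\mu)$, which vanishes for $|p|\ge\mu$. Diagonalizing $U$ on the lattice translations shows that the internal momenta lie in finitely many shifted copies of the dual lattice. Only finitely many KK modes therefore propagate. Together with the vertices of $V_\mu$, they define our EFT.

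This truncation is exact in perturbation theory. For $\mu\le\Lambda/2$, the regulated propagator splits as

$$
C(p)K_0(p/\Lambda)=C(p)K(p/\mu)+C_{\mu\Lambda}(p).\tag{4.1}
$$

For large $\Lambda$, the last term vanishes on $|p|\le\mu/2$. Sources supported there do not couple to the eliminated modes, so the EFT and the full theory have the same correlators at these momenta.

If all fields are massive, the remaining diagrams are finite KK sums of integrals with bounded domains and bounded integrands. Since $\mu$ may be chosen arbitrarily large, every Euclidean correlator then has a finite, regulator-independent limit. With massless fields, the EFT still exists at every $\mu\ge1$ and retains the infrared behavior of the full theory.

Finally, we can see how the different parts of a coupling evolve. A bounded portion of $F$ is covered by $O(\mu^{\dim F})$ probes. For fixed external modes, Eq. (2.11) therefore gives

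$$
\lambda^F(\mu)=O\big(\mu^{\omega_F}\log^q\mu\big),\qquad\lambda^\emptyset(\mu)=O(\mu^{-j})\quad\text{for every }j.\tag{4.2}
$$

All power-law and logarithmic running comes from flat space and the cones. This includes the classical running of localized couplings [19], which arises from the $\mathcal B$ terms at $l=0$.

### 4.2 Ward identities

In the presence of a cutoff, gauge invariance is expressed by the quantum master equation [10, 20]. We include ghosts and non-propagating antifields among our fields, and define

$$
\Sigma=QV+\tfrac12(V,V)-\hbar\Delta V .\tag{4.3}
$$

Here $Q$ is the free BRST differential, which acts on each field or antifield as a differential operator. The bracket and $\Delta$ contract a field with its antifield through the kernel $K(p/\mu)$, between two vertices and within one vertex respectively. We assume that $\Gamma$ commutes with $Q$ and preserves this pairing.

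The Ward identities are the statement $\Sigma=0$, with field-independent terms again discarded. We need one standard algebraic fact: whenever $V$ satisfies Eq. (2.5), $\Sigma$ satisfies the linearization of that equation about $V$. This is Eq. (2.16) of Ref. [20]. It uses only the free BRST invariance and the fact that $K$ commutes with the free operators, so it also holds on a quotient.

Suppose that the $P_F$ have been chosen so that $\Sigma=0$ in flat space and on every cone $X/G_F$, at $\Lambda=\infty$. We shall show that $\Sigma=0$ on the compact orbifold.

The bracket and $\Delta$ have the same form as $\mathcal B$ and $\sum_\gamma\mathcal A_\gamma$. The intersection rule of Eq. (2.8) therefore splits $\Sigma$ into components $\Sigma_F$. The kernel of $K(p/\mu)$ obeys a bound of the form (2.4). By the estimates of Sect. 2.3, the $\Sigma_F$ then obey Eq. (2.11) with some fixed power of $\mu$.

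On the cone of $F$, the functional (4.3) has kernel $\sum_{F'\supseteq F}\Sigma_{F'}$. A field satisfying the boundary conditions for $G_F$ also satisfies those for each subgroup $G_{F'}$. Induction on the codimension thus shows that each $\Sigma_F$ separately vanishes on such fields.

Now insert $\Sigma_F$ into Eq. (2.6). Since this kernel is $G_F$-invariant, we may replace $\psi$ by its average over $G_F$. Every argument, including $\psi\phi$, then satisfies the boundary conditions for $G_F$. The contribution vanishes by polarization. (Arguments which do not decay can be cut off by $G_F$-invariant functions, using the decay of the kernel.)

Only $\Sigma_\emptyset$ remains, so $\Sigma[\phi]\to0$ as $\mu\to\infty$ at fixed $\phi$. On the other hand, at any order for which $\Sigma$ vanishes at all preceding orders, the linearized flow gives $\mu\partial_\mu\Sigma=0$. Hence $\Sigma$ vanishes at this order too, and by induction at all orders.

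Thus any obstruction to the Ward identities must already arise in the local problems posed by flat space and the cones. On a torus or any other compact flat manifold, the identities of the uncompactified theory imply those of every KK mode, to all loop orders.

## 5 Conclusions and Future Directions

We have extended the finiteness results and the EFT construction of Ref. [2] from one loop on a circle to all orders on every compact flat orbifold. Every divergence belongs to a locus, and is removed by the counterterms of the corresponding cone. The remaining effects of compactification are finite and introduce no further parameters.

On a torus, zero-mode vertices determine their excited partners through five legs, but not in general beyond. On an orbifold, intersections of fixed sets can require counterterms which first appear at arbitrarily high loop order. A one-loop analysis therefore need not reveal every place where localized operators must be included.

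Several questions remain. We have not treated fields which propagate only on a locus, warped backgrounds, or the continuation to on-shell momenta. We have reduced the Ward identities to local problems, but whether these can be solved depends on the anomalies of the model. Moreover, as in any non-renormalizable theory, the number of parameters grows with the order, and we make no claim about convergence of the perturbation series. It would be particularly interesting to learn whether operators such as that in Eq. (3.8) survive in supersymmetric models.

## References

[1] S. Bauman and K. R. Dienes, "New Regulators for Quantum Field Theories with Compactified Extra Dimensions, Part I: Fundamentals," arXiv:0712.3532.

[2] S. Bauman and K. R. Dienes, "New Regulators for Quantum Field Theories with Compactified Extra Dimensions, Part II: Ultraviolet Finiteness and Effective Field Theory Implementation," arXiv preprint (January 2008).

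[3] S. Bauman and K. R. Dienes, "Kaluza-Klein Masses and Couplings: Radiative Corrections to Tree-Level Relations," arXiv:1112.5631.

[4] H. Georgi, A. K. Grant and G. Hailu, "Brane Couplings from Bulk Loops," hep-ph/0012379.

[5] H.-C. Cheng, K. T. Matchev and M. Schmaltz, "Radiative Corrections to Kaluza-Klein Masses," hep-ph/0204342.

[6] L. Da Rold, "Radiative corrections in 5D and 6D expanding in winding modes," hep-th/0311063.

[7] G. von Gersdorff, "One-Loop Effective Action in Orbifold Compactifications," arXiv:0805.4542.

[8] N. Uekusa, "Two-loop corrections and predictability on orbifold," arXiv:0909.0825.

[9] C. Kopper, V. F. Müller and T. Reisz, "Temperature Independent Renormalization of Finite Temperature Field Theory," hep-th/0003254.

[10] K. Costello, *Renormalization and Effective Field Theory* (American Mathematical Society, 2011).

[11] K. Symanzik, Nucl. Phys. B190 (1981) 1; H. W. Diehl, "The Theory of Boundary Critical Phenomena," cond-mat/9610143.

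[12] B. I. Albert, "Heat Kernel Renormalization on Manifolds with Boundary," arXiv:1609.02220.

[13] M. Borji and C. Kopper, arXiv:2204.04326; arXiv:2305.18862.

[14] J. Polchinski, Nucl. Phys. B231 (1984) 269.

[15] G. Keller, C. Kopper and M. Salmhofer, Helv. Phys. Acta 65 (1992) 32.

[16] M. Lüscher, Commun. Math. Phys. 104 (1986) 177.

[17] M. Hairer, "A theory of regularity structures," Invent. Math. 198 (2014) 269.

[18] A. Nicolis, R. Rattazzi and E. Trincherini, "The Galileon as a local modification of gravity," arXiv:0811.2197.

[19] W. D. Goldberger and M. B. Wise, "Renormalization group flows for brane couplings," hep-th/0104170.

[20] Y. Igarashi, K. Itoh and T. R. Morris, "BRST in the Exact RG," arXiv:1904.08231.
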